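\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{A Four-Tile Switch for the Self-Assembly of Scaled Shapes Through Temperature Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Summers proved that, in the multiple temperature model, one tile set assembles every finite shape $X$ at scale $22$ using $O(|X|)$ temperature phases. We give a short proof that works at every scale $c\ge 8$. It rests on a switch of four tiles, which reads one bit according to whether the temperature pauses at $5$ on its way from $3$ to $6$. The same switch gives a self-contained proof of his theorem that Kolmogorov-optimum temperature sequences suffice when the scale may depend on the shape. We finish with a brief proof of his theorem that no tile set assembles all unscaled shapes.
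\end{abstract}

\section{Introduction}

In Winfree's abstract Tile Assembly Model (aTAM) \cite{Winf98,RW00}, square tiles attach one at a time to a growing structure whenever their bonds to it reach a threshold, called the temperature. The model can simulate Turing machines, and Soloveichik and Winfree \cite{SW07} used this to assemble a scaled copy of any finite shape with an asymptotically optimal number of tile types. Each new shape, however, calls for new tiles.

The \emph{multiple temperature} model of Aggarwal et al.\ \cite{AGKS05} lets the description of the shape be moved out of the tiles and into a sequence of temperatures. Kao and Schweller \cite{KS06} showed how to write a binary string in this way with their \emph{bit-flip gadget}, and so obtained one tile set for all large squares. Summers \cite{Sum} treated arbitrary shapes and proved three theorems, numbered here as in his arXiv version.
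\begin{itemize}
\item One tile set assembles every finite shape $X$ at scale $22$ in $O(|X|)$ phases (his Theorem 3.5).
\item One tile set assembles every finite shape $X$ at some scale in $O(K(X))$ phases, where $K$ is Kolmogorov complexity (his Theorem 3.1).
\item No tile set assembles every finite shape at scale $1$ (his Theorem 4.2).
\end{itemize}
Temperature has since been used to program shapes in other models, namely the two-handed model \cite{CLSW18} and a model with blocked glues \cite{PR25}. We know of no simplification of the original proofs.

In this paper we reprove all three theorems, with the first as our main subject. Its original proof steers growth along a Hamiltonian path with an $11\times11$ gadget. That gadget contains two bit-flip gadgets, the second of which remembers the first, and the verification of unique production is omitted there. Two observations shorten the argument enough to give it in full.

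First, a bit need not be stored and read later. We plug two exits with weak tiles and choose the strengths so that each exit opens at just one of two temperatures. Second, one bit per block is enough, because the Hamiltonian path can be made to follow the one-way streets of the Manhattan lattice. The resulting proof works for every scale $c\geq 8$. The case $c=11$ also gives Theorem 3.3 of \cite{Sum} without its Hamiltonicity hypothesis.

Several ideas are borrowed. Holding a place with a weak tile until the temperature rises, and securing a tile afterwards with a strength-$1$ bond, both come from \cite{KS06}. The plan of following a Hamiltonian cycle of the doubled shape is that of \cite{Sum}, and the link between Manhattan cycles and spanning trees goes back to Kasteleyn \cite{Kas63}. For the second theorem we keep the plan of \cite{Sum}, which is to write a program and then run it. In place of the block construction of \cite{SW07} we use a reduced version, which retains its idea of reflecting a string in a diagonal. For the third theorem we pump a line, as \cite{Sum} does, but a suitable choice of phase removes the case analysis. No result of these papers is assumed.

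Section 2 fixes the model. Section 3 contains the switch and the two constructions, Section 4 the impossibility proof, and Section 5 an open question.

\section{Preliminaries}

A \emph{shape} is a nonempty subset of $\Z^2$ that is connected in the grid graph. Its \emph{$c$-scaling} is
\[
X^c=\{(x,y)\in\Z^2 \mid (\lfloor x/c\rfloor,\lfloor y/c\rfloor)\in X\}.
\]
Since the seed is always at the origin, shapes are considered up to translation. In Section 3 we place $X$ so that the origin is one of its westernmost points. We fix a universal Turing machine $U$ and write $K(X)$ for the length of a shortest program that makes $U$ list the points of $X$.

\subsection{The Abstract Tile Assembly Model}

A \emph{tile type} is a unit square, which may not be rotated, with a \emph{glue} on each side. A glue has a color and a nonnegative integer strength. Sides whose glue we do not mention have strength $0$, and we regard them as having no glue. An \emph{assembly} $\alpha$ is a partial map from $\Z^2$ to tile types. Adjacent tiles with equal glues on their common side form a \emph{bond} of that strength. A glue is \emph{exposed} if it faces an empty point.

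A \emph{cut} divides an assembly into two nonempty parts, and its strength is the total strength of the bonds between them. An assembly is \emph{$\tau$-stable} if it has no cut of strength less than $\tau$. At temperature $\tau$, a tile can \emph{attach} at an empty point if its bonds there total at least $\tau$. Such an attachment preserves $\tau$-stability.

\subsection{The Multiple Temperature Model}

A system $(T,\sigma,\langle\tau_i\rangle_{i=0}^{k-1})$ consists of a finite tile set, a single seed tile at the origin, and a sequence of temperatures. A \emph{run} starts from the seed and passes through phases $0,\dots,k-1$. A step of phase $i$ either attaches a tile at temperature $\tau_i$, or deletes the seedless part of a cut of strength less than $\tau_i$. Steps occur in any order, and the phase ends when none is possible. A phase at temperature $0$ never ends, so we take all temperatures to be positive.

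The system \emph{uniquely produces} $X$ if every partial run can be completed, and all complete runs end in the same assembly, whose domain is $X$. In our constructions every run is moreover finite.

We use one elementary fact throughout.
\begin{quote}
\emph{Persistence.} If a $\tau$-stable subassembly contains the seed, then no step at a temperature at most $\tau$ deletes any of its tiles.
\end{quote}
Indeed, such a deletion would induce a cut of the subassembly of strength less than $\tau$.

\section{Building Scaled Shapes with $O(1)$ Tile Types}

Both constructions fill a sequence of rectangles one after another. We first show how the temperature chooses the next rectangle.

\subsection{The Switch}

A \emph{room} is a rectangle of points, at least $4$ wide and $4$ high, with one side designated as its \emph{entrance}. A \emph{room type} specifies the dimensions and the entrance. For each bit $b$ it may also specify a \emph{$b$-successor}, which is an adjacent room, of a given type, whose entrance runs along a whole side of the present room. For $b=0$ this side must be opposite the entrance. For $b=1$ it may be any side but the entrance.

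A \emph{piece} on a finite shape $D$ has one new tile type for each point of $D$, with a new strength-$6$ glue between each pair of adjacent points. At temperatures up to $6$, one tile of a piece therefore grows into the whole piece if the space is free.

Each room type gets its own tiles and glue colors. We describe them for a room $P$ entered from the south, and rotate the description for other entrances. The four westernmost points of the bottom row are intended, from west to east, for tiles $A,Y,Z,B$ with the following glues (strengths in parentheses).
\[
\begin{array}{c|cccc}
 & A & Y & Z & B\\ \hline
\text{north} & & & & h\,(1)\\
\text{west} & & e_0\,(5) & s\,(6) & \\
\text{east} & & s\,(6) & e_1\,(6) & \\
\text{south} & g_A\,(4) & g_Y\,(3) & g_Z\,(3) & g_B\,(5)
\end{array}
\]
The \emph{door} of $P$ is the row of glues $g_A,g_Y,g_Z,g_B$, carried by the previous room and facing these four points. The rest of $P$ is filled by one of two pieces.
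\begin{itemize}
\item $F_0$ covers all of $P$ except the points of $Y$, $Z$ and $B$. Its tile at the point of $A$ has $e_0$ on its east side. Its tile above the point of $B$ has $h$ on its south side.
\item $F_1$ covers all of $P$ except the points of $Y$ and $Z$. Its tile at the point of $B$ has $e_1$ on its west side.
\end{itemize}
If there is a $b$-successor, then $F_b$ also carries its door. This is possible because $F_0$ contains the top row of $P$, and $F_1$ contains the top row and both outer columns.

Intuitively, $A$ and $B$ plug the two exits $e_0$ and $e_1$. At temperature $5$ only $A$ falls off. At temperature $6$ both do, but then $e_0$ is too weak to be used. Accordingly, let
\[
\theta_0=\langle 4,3,5,6\rangle,\qquad \theta_1=\langle 4,3,6\rangle .
\]

\begin{lemma}\label{lem:switch}
Let $\alpha$ be a $6$-stable assembly containing the seed, whose only exposed glues form the door of an empty room $P$. Then all runs of $\theta_b$ from $\alpha$ are finite and end in the same assembly. This assembly is $6$-stable, has domain $\dom\alpha\cup P$, and has no exposed glues outside the door of the $b$-successor.
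\end{lemma}

\begin{proof}
Each exposed glue matches just one tile type, and only at the point intended for it. So it suffices to compare strengths.

\emph{Temperature $4$.} The tiles $A$ and $B$ attach. The remaining exposed glues $g_Y,g_Z,h$ face different points and are too weak to be used.

\emph{Temperature $3$.} One of $Y,Z$ attaches, and then the other. The glues $e_0$ and $e_1$ are covered by $A$ and $B$, so growth stops. Let $\gamma$ consist of $\alpha$, $Y$ and $Z$. The tiles $Y$ and $Z$ are joined to each other with strength $6$, and to $\alpha$ with strength $3+3$. Hence $\gamma$ is $6$-stable, and it persists.

\emph{Case $b=1$, temperature $6$.} The tiles $A$ and $B$ fall off and cannot return. The piece $F_0$ cannot start, since $e_0$ has strength $5$. Once $B$ has gone, $F_1$ starts at $e_1$. It forms no bond with $A$, so in any order of events it fills the rest of $P$. Each of its tiles attaches by a strength-$6$ bond, so the result is $6$-stable. Nothing attaches to the new door.

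\emph{Case $b=0$, temperature $5$.} The tile $A$ falls off and cannot return. The tile $B$ stays and keeps $e_1$ covered. So $F_0$ starts at $e_0$ and fills the rest of $P$. The three parts $\gamma$, $F_0$ and $B$ are each $6$-stable, and they are joined in pairs by the bonds $e_0$, $g_B$ and $h$, of strengths $5$, $5$ and $1$. A cut that splits none of the parts breaks two of these bonds, so their union is $6$-stable. The only other tile that can attach is the tile $B$ of the next room, which exposes only a strength-$1$ glue. In the final phase, at temperature $6$, that tile falls off if it is present, and nothing else happens.
\end{proof}

\subsection{Every Scaling Factor from Eight Upward}

The \emph{Manhattan lattice} is the grid $\Z^2$ with even columns directed north, odd columns south, odd rows east and even rows west. Every vertex has two outgoing edges, so a directed path either goes straight or makes the one available turn.

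\begin{lemma}\label{lem:cycle}
For every finite shape $X$, the Manhattan lattice has a directed cycle with vertex set $X^2$ that uses the edge $(0,0)\to(0,1)$.
\end{lemma}

\begin{proof}
Each point of $X$ gives a $2\times2$ block of $X^2$, which is a clockwise $4$-cycle of the lattice. Process the edges of a spanning tree of $X$ one at a time. For each, delete the two lattice edges that run along the common side of its two blocks, and insert the two that cross this side. The deleted edges point in opposite directions, and the exchange merges two directed cycles into one. No side is used twice, and the tree has no cycle, so we end with a single directed cycle. The edge $(0,0)\to(0,1)$ survives because $(-1,0)\notin X$.
\end{proof}

We can now prove the main theorem. The statement in \cite{Sum} is the case $c=22$.

\begin{theorem}\label{thm:main}
For every $c\ge8$ there is a set $T$ of fewer than $5c^2$ tile types, with a seed $\sigma$, such that the following holds. For every finite shape $X$ there is a sequence $\langle\tau_i\rangle_{i=0}^{k-1}$ of temperatures in $\{3,4,5,6\}$, with $k<16|X|$, for which $(T,\sigma,\langle\tau_i\rangle_{i=0}^{k-1})$ uniquely produces $X^c$.
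\end{theorem}

\begin{proof}
Cut every $c\times c$ block into four rooms, by splitting its width and its height as $\lfloor c/2\rfloor+\lceil c/2\rceil$. Index the rooms by $\Z^2$, so that $X^c$ is the union of the rooms indexed by $X^2$.

When a room is entered along an edge of the Manhattan lattice, let its type record the parities of its two indices and the direction of that edge. There are eight types. The $0$-successor is the room straight ahead, and the $1$-successor is the room reached by turning. The type of a room determines the types of both. Let $T$ consist of the tiles of these eight types, together with a piece on room $(0,0)$ that contains the seed and carries the door of room $(0,1)$. A type of area $a$ has $2a-1$ tiles, so $|T|<4c^2+c^2/4$.

List the rooms along the cycle of Lemma~\ref{lem:cycle} as $P_0,P_1,\dots,P_{n-1}$, where $n=4|X|$ and $P_0,P_1$ are the rooms $(0,0),(0,1)$. For $1\le i\le n-2$, let $b_i$ be the bit for which $P_{i+1}$ is the $b_i$-successor of $P_i$. Use the temperature sequence
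\[
6,\ \theta_{b_1},\ \theta_{b_2},\ \dots,\ \theta_{b_{n-2}},\ \theta_1 .
\]
The first phase fills $P_0$. The rooms are disjoint, so Lemma~\ref{lem:switch} applies to $P_1,\dots,P_{n-1}$ in turn. Hence every run is finite and ends in the same assembly, with domain $X^c$. Finally, $k\le1+4(n-1)<16|X|$.
\end{proof}

\subsection{Kolmogorov-Optimum Temperature Sequences}

For shorter sequences, we use the switch to write a program for $X$. The tiles then compute the bits $b_i$ and follow the same cycle by themselves.

\begin{theorem}\label{thm:kolm}
There is a finite tile set $T$, with a seed $\sigma$, such that for every finite shape $X$ there are a scale $c$ and a sequence $\langle\tau_i\rangle_{i=0}^{k-1}$, with $k\le 8K(X)+6$, for which $(T,\sigma,\langle\tau_i\rangle_{i=0}^{k-1})$ uniquely produces $X^c$.
\end{theorem}

\begin{proof}
We begin with the usual simulation of a one-tape Turing machine $M$ at temperature $2$ \cite{Winf98,RW00}. The end cells of the tape hold markers $\vdash$ and $\dashv$. A \emph{frame} is a pair $(g,d)$ of perpendicular directions. A side of an assembly facing $g$ \emph{displays} a configuration in this frame if it carries one glue per cell, running from $\vdash$ to $\dashv$ in direction $d$. Each glue names the frame and the symbol and has strength $1$, except that the glue of the scanned cell also names the state and has strength $2$.

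A step of $M$ is a new row on that side. Its first tile attaches at the strength-$2$ glue. The row then spreads both ways as far as the markers, each tile binding with strength $1$ to its predecessor and with strength $1$ to the old row. The glues within the row name the frame, the transition, the direction of spreading, and whether the predecessor is the first tile. Every tile thus knows the transition, its own symbol, and whether the head moves onto it. So the row can display the next configuration, and its other outer glues may depend on the same information. The machine $M$ is fixed and is described below.

\medskip\noindent\emph{Writing the program.}
Let $\pi_1\cdots\pi_m$ be a shortest program for $X$. Take two $4\times4$ room types, \emph{flag} and \emph{data}, both entered from the west and with successors to the east. Both successors of a data room are flag rooms. A flag room has a data room as its $1$-successor and has no $0$-successor. The seed lies at the southwest corner of a $4\times4$ piece that carries a flag door on its east side. Apply temperature $6$, followed by $\theta_b$ for each bit $b$ of $1\pi_11\pi_2\cdots1\pi_m0$. By Lemma~\ref{lem:switch}, this builds a strip of height $4$ and length $\ell=8m+8$.

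We add glues so that the top of the strip displays a configuration in the frame (north, east). The seed piece shows $\vdash$ and three blanks, with the head on the fourth cell. Each $F_b$ shows $bbbb$, except that the flag piece $F_0$ shows $000{\dashv}$. That piece also gets a strength-$1$ glue $f$ all along its east side. The added glues have strength at most $2$, and no point faces two of them, so they play no part while the strip is written. Now lower the temperature to $2$. This is the last phase, so $k\le 2+4(2m+1)=8m+6$.

\medskip\noindent\emph{The first room.}
The machine first walks east to $\dashv$. This takes $\ell-4$ steps, after which the rows form an $\ell\times\ell$ square. Each of these rows has $f$ at its east end.

From the step that scans $\dashv$ until the first room is finished, every row lengthens the tape. Its $\dashv$ tile displays a blank instead, and binds one extra tile to its east with strength $2$. The extra tile displays $\dashv$ and has $f$ on its south and east sides. A \emph{filler} tile, with $f$ on all four sides, attaches by its north and west sides and fills the region below the extra tiles. Width and height grow together, so the outline remains a square.

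On what is in effect an infinite tape, $M$ recovers $\pi$, simulates $U$, and translates $X$ into position. It then computes the bits $b_1,\dots,b_{n-2}$ defined in the proof of Theorem~\ref{thm:main}, which do not depend on the scale. It leaves only the word $b_2b_4b_6\cdots b_7b_5b_3$ and blanks between the markers, and moves onto $\vdash$ in a state called $(b_1,\mathrm{stop})$. Let $N$ be the side of the resulting square and put $c=2N$. This square is the room $P_0$, and its top faces $P_1$.

\medskip\noindent\emph{The other rooms.}
In a state $(u,v)$, where $u,v\in\{0,1,\mathrm{stop}\}$, the machine sweeps from $\vdash$ to $\dashv$ without lengthening the tape. It erases the first bit it meets and stores it in $v$. The sweep has $N$ steps, the last of which scans $\dashv$, so it fills an $N\times N$ room. If the frame is $(g,d)$, the outer glues of this room are as follows.
\begin{itemize}
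\item If $u=0$, the last row displays the tape in the frame $(g,-d)$.
\item If $u=1$, the $\dashv$ tile of each row shows, on its side facing $d$, the symbol written in that step. Together these tiles display the tape in the frame $(d,-g)$.
\item If $u=\mathrm{stop}$, there are none.
\end{itemize}
In the first two cases the markers are interchanged, and the head is put on the new $\vdash$ in state $(v,\mathrm{stop})$. The next room therefore reads the tape in reverse.

The directions $g,d$ of the frame are the two outgoing Manhattan directions of the room. This holds for $P_1$, and both changes of frame preserve it. Successive sweeps pick up $b_2,b_3,\dots$ from alternate ends of the word. So $P_i$ is filled with $u=b_i$ for $1\le i\le n-2$, and $P_{n-1}$ with $u=\mathrm{stop}$. We obtain an assembly $\alpha$ with domain $X^c$.

\medskip\noindent\emph{Uniqueness.}
Nothing falls off in the last phase. Call the sides by which a tile attaches in the description above its \emph{inputs}. Call its other glues, and the glues added to the strip, \emph{outputs}. The inputs of a tile have total strength $2$ and determine its type, and outputs match only inputs. In $\alpha$, every output meets a matching input, except for the glues $f$ on the boundary of $P_0$. Those cannot be used: only a filler accepts $f$, it needs $f$ from both north and west, and no point outside $P_0$ has both of these neighbors in $P_0$.

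Suppose inductively that the current assembly is part of $\alpha$ and exposes only outputs. A new tile must bind by all of its inputs. These are then the inputs of the tile of $\alpha$ at that point, so the two tiles agree and the hypothesis is preserved. Until $\alpha$ is complete, its first missing tile in the order described can attach. Hence every run ends in $\alpha$.
\end{proof}

\section{Impossibility of Building Unscaled Shapes with $O(1)$ Tile Types}

Kao and Schweller \cite{KS06} asked whether one tile set can be programmed to build every shape. Without scaling, a line already defeats any given tile set. The idea is to pump the line just after the last phase that is too hot for its repeating part.

\begin{theorem}\label{thm:line}
Let $T$ be a finite tile set. No system $(T,\sigma,\langle\tau_i\rangle_{i=0}^{k-1})$ uniquely produces a horizontal line of $2|T|$ points.
\end{theorem}

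\begin{proof}
Suppose that one does, with final assembly $\alpha$. By symmetry, assume that at least $|T|$ tiles lie east of the seed. Write $t_x$ for the type at $(x,0)$, and choose $0\le p<q$ with $t_p=t_q$. Let $\mu$ be the least strength of a bond between consecutive tiles of $t_0,\dots,t_q$. Every bond in a line is a cut, so $\tau_{k-1}\le\mu$.

Let $j$ be the least index such that $\tau_j,\dots,\tau_{k-1}$ are all at most $\mu$. Take a complete run, and let $\beta$ be its assembly at the start of phase $j$. Either $\beta$ is the seed or $\tau_{j-1}>\mu$, so $\beta$ is $(\mu+1)$-stable. By persistence, $\beta$ is a segment of $\alpha$. It contains no bond of strength $\mu$, so its easternmost tile is at $(r,0)$ for some $r<q$.

Now continue from $\beta$ differently. Attach $t_{r+1},\dots,t_q$, and then repeated copies of $t_{p+1},\dots,t_q$, until there are more than $2|T|$ tiles. Each new bond has strength at least $\mu\ge\tau_j$, so these steps are allowed and the result is $\mu$-stable. It persists through all remaining phases, so this partial run cannot be completed to end in $\alpha$. This is a contradiction.
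\end{proof}

\section{Conclusion}

Two plugs and a domino suffice to turn a temperature sequence into a sequence of binary choices, and one such choice per room suffices to trace any shape. This gives a universal tile set at every scale from $8$ upward, while none exists at scale $1$. The number $8$ is twice the width of the switch, and we have no reason to think it is optimal.

\begin{question}
What is the least $c$ for which a single finite tile set can be programmed by temperatures to uniquely produce $X^c$ for every finite shape $X$?
\end{question}

\begin{thebibliography}{9}

\bibitem{AGKS05}
G.~Aggarwal, Q.~Cheng, M.~H. Goldwasser, M.-Y. Kao, P.~Moisset de Espan\'es, and R.~T. Schweller, \emph{Complexities for generalized models of self-assembly}, SIAM J. Comput. \textbf{34} (2005), 1493--1515.

\bibitem{CLSW18}
C.~Chalk, A.~Luchsinger, R.~Schweller, and T.~Wylie, \emph{Self-assembly of any shape with constant tile types using high temperature}, ESA 2018, LIPIcs \textbf{112}, article 14.

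\bibitem{KS06}
M.-Y. Kao and R.~Schweller, \emph{Reducing tile complexity for self-assembly through temperature programming}, SODA 2006, 571--580; arXiv:cs/0602010.

\bibitem{Kas63}
P.~W. Kasteleyn, \emph{A soluble self-avoiding walk problem}, Physica \textbf{29} (1963), 1329--1337.

\bibitem{PR25}
M.~J. Patitz and T.~A. Rogers, \emph{An axiomatic study of leveraging blockers to self-assemble arbitrary shapes via temperature programming}, DNA 31 (2025), LIPIcs \textbf{347}, article 8.

\bibitem{RW00}
P.~W.~K. Rothemund and E.~Winfree, \emph{The program-size complexity of self-assembled squares}, STOC 2000, 459--468.

\bibitem{SW07}
D.~Soloveichik and E.~Winfree, \emph{Complexity of self-assembled shapes}, SIAM J. Comput. \textbf{36} (2007), 1544--1569.

\bibitem{Sum}
S.~M. Summers, \emph{Reducing tile complexity for the self-assembly of scaled shapes through temperature programming}, arXiv:0907.1307 (2009); Algorithmica \textbf{63} (2012).

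\bibitem{Winf98}
E.~Winfree, \emph{Algorithmic self-assembly of DNA}, Ph.D. thesis, California Institute of Technology, 1998.

\end{thebibliography}

\end{document}
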